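# A short proof of the Digne–Kassel theorem on braid groups and symplectic Steinberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digne and Kassel lifted the symplectic representation of the braid group to the integral symplectic Steinberg group and determined the image and kernel of the lift. Their proof rests on A'Campo's theorem and on the Brendle–Margalit–Putman theorem about the hyperelliptic Torelli group. We give a proof that uses neither. It is based on a direct argument about homologous arcs on a marked sphere, using point pushing and the Euclidean algorithm. The same argument reproves those two theorems.

## 1. Introduction

Let $B_m$ and $P_m$ be the braid and pure braid groups, and let $\Delta_m$ be the half-twist on the first $m$ strands. We write $[a,b]=aba^{-1}b^{-1}$.

Fix $n\ge2$. The Steinberg group $\mathrm{St}=\mathrm{St}(C_n,\mathbb Z)$ has generators $x_{ij}$, $y_{ij}=y_{ji}$, $y'_{ij}=y'_{ji}$, $z_i$, $z'_i$, where $1\le i\ne j\le n$. They correspond to the roots $\varepsilon_i-\varepsilon_j$, $\varepsilon_i+\varepsilon_j$, $-\varepsilon_i-\varepsilon_j$, $2\varepsilon_i$, $-2\varepsilon_i$. The surjection $\pi:\mathrm{St}\to\mathrm{Sp}_{2n}(\mathbb Z)$ is given by
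$$x_{ij}\mapsto 1+E_{i,j}-E_{n+j,n+i},\qquad y_{ij}\mapsto 1+E_{i,n+j}+E_{j,n+i},\qquad z_i\mapsto 1+E_{i,n+i},$$
with primed generators sent to the transposes. The defining relations of $\mathrm{St}$ are the Chevalley commutator relations of these matrices.

Let $\mathrm{Sp}_{2n}(\mathbb Z)[2]$ be the level 2 congruence subgroup and $\mathrm{St}[2]$ its preimage. In $B_{2n+2}$ put
$$\beta=\sigma_1\sigma_3^{-1}\sigma_5\cdots\sigma_{2n+1}^{(-1)^n},\qquad \gamma=\Delta_3^2\Delta_5^2\cdots\Delta_{2n-1}^2,\qquad \alpha=\gamma\beta\gamma^{-1}\beta .$$

**Theorem 1** (Digne–Kassel [DK, §§3–5]).

**(a)** There is a homomorphism $f:B_{2n+2}\to\mathrm{St}$ with
$$f(\sigma_1)=z_1,\quad f(\sigma_{2n+1})=z_n,\quad f(\sigma_{2i})=z_i'^{-1},\quad f(\sigma_{2i+1})=z_iz_{i+1}y_{i,i+1}^{-1}\ \ (0<i<n).$$
It lifts the symplectic representation $\bar f=\pi f$. It is surjective if and only if $n=2$.

**(b)** We have $f(P_{2n+2})=f(P_{2n+1})=\mathrm{St}[2]$ and $f(B_{2n+2})/\mathrm{St}[2]\cong\mathfrak S_{2n+2}$.

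**(c)** The kernel of $\bar f$ is the normal closure of $\Delta_3^4$, $\Delta_5^4$ and $\alpha$. The kernel of $f$ is the normal closure of $[\sigma_3,\Delta_3^4]$, $\Delta_5^4\Delta_3^{-16}$ and $\alpha$.

### Previous work

The case $n=2$ is due to Kassel [K]. In [DK], part (b) is deduced from A'Campo's theorem [A] that $\bar f(P_{2n+1})=\mathrm{Sp}_{2n}(\mathbb Z)[2]$. Part (c) is deduced from the theorem of Brendle, Margalit and Putman [BMP] that $\Delta_3^4$ and $\Delta_5^4$ normally generate the kernel of $\bar f$ on $B_{2n+1}$.

That last theorem, which settled a conjecture of Hain, carries most of the difficulty. The only proof I know of is the original one. It derives an infinite presentation of $\mathrm{Sp}_{2n}(\mathbb Z)[2]$ from the higher connectivity of complexes of isotropic bases. It then builds an action of $\mathrm{Sp}_{2n}(\mathbb Z)$ on a quotient of $P_{2n+1}$ by checking the relations of both groups. It also assumes the genus two case and the results of [BM].

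### What is new

The contribution is the proof. All of the machinery just described is replaced by Theorem 5, which says that homologous arcs differ by a product of squared twists about curves surrounding an odd number of points. We prove it directly, including in genus two. We also shorten the algebra: each braid relation $aba=bab$ is conjugate to a rank-one identity, and the only full twists we compute in $\mathrm{St}$ are $\Delta_3^2$ and $\Delta_5^2$.

Besides textbook facts on braids and surfaces [FM], we use one result, which [DK] also uses. It is needed only in §6, to pass from $\mathrm{Sp}$ to $\mathrm{St}$.

> **(MB)** (Matsumoto [M], Behr [B].) The kernel of $\pi$ is central and infinite cyclic, generated by $\zeta=(z_1z_1'^{-1}z_1)^4$.

Several ideas are borrowed. The treatment of point pushing, including the reduction to three and five strands, follows Brendle and Margalit [BM] and is reproved here. We use Putman's connectivity trick [P1] and, as in [P2], look inside small subsurfaces for curves killed by a given functional. Generating a Torelli group by comparing homologous curves is in the spirit of Hatcher and Margalit [HM].

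## 2. Construction of $f$

Two generators of $\mathrm{St}$ commute when the sum of their roots is neither a root nor zero. The other defining relations we need are
$$[x_{ij},y_{ij}]=z_i^2,\qquad [x_{ij},z_j]=z_iy_{ij},\qquad [y_{ij},z'_j]=x_{ij}z_i^{-1},$$
$$[x_{ji},y'_{ij}]=z_i'^{-2},\qquad [x_{ji},z'_j]=z'_iy_{ij}'^{-1},\qquad [y'_{ij},z_j]=x_{ji}^{-1}z_i'^{-1}.$$

By the first row, the subgroup $\langle x_{ij},y_{ij},z_i\rangle$ is normalized by $z_j$ and $z'_j$, and its elements have the form $x_{ij}^ay_{ij}^bz_i^c$. The matrix of such an element determines $a,b,c$, so $\pi$ is injective on this subgroup. By the second row, the same holds for $\langle x_{ji},y'_{ij},z'_i\rangle$.

Conjugation by $\omega_j=z_jz_j'^{-1}z_j$ on these subgroups can therefore be read off from the signed permutation matrix $\pi(\omega_j)$:
$$\omega_jy_{ij}\omega_j^{-1}=x_{ij},\qquad \omega_jx_{ij}\omega_j^{-1}=y_{ij}^{-1},\qquad \omega_jx_{ji}\omega_j^{-1}=y_{ij}'^{-1}.\tag{1}$$
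Conjugating $z_j^{-1}=x_{ji}^{-1}[y_{ij},z'_i]$ by $\omega_j$ gives
$$\omega_jz_j^{-1}\omega_j^{-1}=y'_{ij}[x_{ij},z'_i]=z'_j .$$
This says exactly that the pair $(z_j,z_j'^{-1})$ satisfies $aba=bab$.

Next, $x_{ij}$ commutes with $z'_j$, and
$$x_{ij}\,(z_iz_jy_{ij}^{-1})\,x_{ij}^{-1}=z_i\cdot z_iy_{ij}z_j\cdot(z_i^2y_{ij})^{-1}=z_j.\tag{2}$$
So the pair $(z_iz_jy_{ij}^{-1},z_j'^{-1})$ also satisfies $aba=bab$.

The proposed images of two adjacent braid generators form a pair of one of these two kinds. The images of non-adjacent generators commute factor by factor. Hence $f$ exists.

## 3. Arcs on a marked sphere

### Standard facts

Let $S$ be a sphere with a set $X$ of $2g+2$ marked points, where $g\ge1$. Let $M$ and $PM$ be its mapping class group and pure mapping class group. Let $H\cong\mathbb Z^{2g}$ be the first homology of the double cover branched over $X$, with intersection form $\langle\ ,\ \rangle$. Then $M$ acts on $H$ up to sign. Put $T_a(y)=y+\langle a,y\rangle a$.

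An *arc* is an embedded arc joining two distinct marked points and containing no others. A *$k$-disc* is a disc with exactly $k$ marked points, all in its interior. Both are taken up to isotopy. Disjoint arcs have no common endpoint. We write $\tau_D$ for the Dehn twist about the boundary of a disc $D$.

The preimage of an arc is a closed curve. Its homology class, defined up to sign, is the *class* of the arc. In formulas we use the same letter for an arc and its class. A *chain* is the sequence of consecutive arcs of an embedded path.

**(F1)** A chain $a_1,\dots,a_{2g+1}$ can be signed so that $\langle a_i,a_{i+1}\rangle=1$, and $a_1,\dots,a_{2g}$ is a basis of $H$. The half-twist $h_a$ about an arc $a$ acts as $T_a$. Disjoint arcs are orthogonal. Up to $g$ disjoint arcs form part of a basis, and $g+1$ disjoint arcs sum to zero with suitable signs.

**(F2)** The space $H/2H$ consists of the even subsets of $X$ modulo complementation, paired by the parity of their intersection. An arc reduces to its pair of endpoints. We write $\equiv$ for congruence modulo 2.

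**(F3)** Let $D$ be the $(2k+1)$-disc around a chain $a_1,\dots,a_{2k}$. Then $\tau_D$ acts as $(T_{a_1}\cdots T_{a_{2k}})^{2k+1}$, which is $-1$ on the span of the chain and $+1$ on its orthogonal complement. If $k=1$, every primitive vector of that span is the class of an arc in $D$. In particular, *every 3-disc contains an arc orthogonal to any given element of $H$.*

**(F4)** If $g=1$, then $PM\cong\mathrm{Sp}_2(\mathbb Z)[2]/\pm1$. Arcs correspond bijectively to pairs consisting of a primitive vector up to sign and a two-element subset of $X$ representing it modulo 2.

**(F5)** Let $g\ge2$, and let $M_v$ be the stabilizer of an arc $v$. Forgetting the endpoints of $v$ gives a marked sphere $(S,X')$ with homology $H'=v^\perp/\mathbb Zv$, and a surjection $M_v\to M'$. Let $U$ be its kernel. The Birman exact sequence gives
$$U/\langle h_v\rangle\cong\pi_1(S-X'),$$
with $h_v$ central. Pushing $v$ along a simple loop around a $k$-disc $D$ gives $\tau_{D^+}\tau_D^{-1}$ or its inverse. Here $D^+\supset D\cup v$ is a $(k+2)$-disc, and the two twists commute.

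If $D$ is a neighbourhood of an arc $b$, we call $\tau_{D^+}\tau_D^{-1}$ a *push of $v$ around $b$*. Since $\partial D^+$ lifts to two curves of class $b\pm v$, this push acts as $T_{b\pm v}^2T_b^{-2}$. On $v^\perp$ this is
$$y\longmapsto y\pm2\langle b,y\rangle v.\tag{3}$$

Finally, define
$$\Theta=\langle\,\tau_D^2 : D\text{ is a }k\text{-disc with }k\text{ odd}\,\rangle,\qquad \Theta_v=\Theta\cap M_v .$$
The group $\Theta\subset PM$ is normal in $M$, and it acts trivially on $H$ by (F3). In (F5), the image of $\Theta_v$ contains the corresponding subgroup $\Theta'\subset M'$, because a disc in $(S,X')$ can be isotoped off $v$.

### Pushing an arc

**Lemma 2.** Suppose that elements $t_1,\dots,t_r$ of a group satisfy $t_i^2=1$, and $(t_it_jt_k)^2=1$ for $i<j<k$. Then the products $t_it_j$ commute with each other, and every word of odd length in the $t_i$ has square 1.

*Proof.* Inverting and cyclically permuting the relations gives $t_it_jt_k=t_kt_jt_i$ for all indices. Hence $t_it_jt_kt_l=t_kt_jt_it_l=t_kt_lt_it_j$ and $t_k(t_it_j)t_k=t_jt_i$. So the even words form an abelian group, which each $t_k$ inverts. ∎

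In the setting of (F5), let $b_1,\dots,b_{2g-1}$ be a chain through $X'$ that is disjoint from $v$. Take the standard free generators $t_1,\dots,t_{2g-1}$ of $\pi_1(S-X')$. Thus $t_i$ encircles the $i$-th point of the chain, and $t_it_{i+1}$ encircles $b_i$. Let $\tau$ be the twist about a 3-disc that represents $t_1$, and let $\psi_i$ be the push around $b_i$ that represents $t_it_{i+1}$.

The loops $t_i$ and $t_it_jt_k$ ($i<j<k$) are simple and enclose an odd number of points. So the squares of the corresponding pushes lie in $\Theta_v$. By Lemma 2, every element of $U$ has the form
$$\theta\;\psi_{2g-2}^{m_{2g-2}}\cdots\psi_1^{m_1}\;\tau^{\epsilon}\,h_v^m,\qquad \theta\in\Theta_v,\quad \epsilon\in\{0,1\}.\tag{4}$$

### Realizing classes by arcs

**Lemma 3.** Let $v,w$ be disjoint arcs in a 5-disc $D$. Let $k$ be odd and $l$ even, with $\gcd(k,l)=1$. Then $D$ contains an arc of class $kw+lv$ with the same endpoints as $w$. If $k=1$, it can be chosen disjoint from $v$.

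*Proof.* Inside $D$, push $v$ around an arc joining the fifth point to an endpoint of $w$ and otherwise missing $v\cup w$. This preserves the arc $v$, and by (3) it sends $w$ to $w\pm2v$. That settles the case $k=1$.

Symmetrically, a push of $w$ fixes $w$ and sends $v$ to $v\pm2w$. On coefficients we obtain the moves $(k,l)\mapsto(k,l\pm2k)$ and $(k,l)\mapsto(k\pm2l,l)$. Since $|k|\ne|l|$, one of these decreases $|k|+|l|$ until we reach $(\pm1,0)$. ∎

The *divisibility* of a lattice vector is the gcd of its coordinates.

**Lemma 4.** Let $v_1,\dots,v_r$ be disjoint arcs, with $0\le r<g$, and let $p,q$ be marked points not on them. Let $y\equiv\{p,q\}$ be orthogonal to the $v_i$ and primitive modulo their span. Then $y$ is the class of an arc from $p$ to $q$ disjoint from the $v_i$.

*Proof.* We induct on $g$, starting from (F4).

Suppose $r\ge1$. Forget the $v_i$ and apply induction. This gives an arc from $p$ to $q$, disjoint from the $v_i$, of class $y+\sum j_iv_i$. By (F2) each $j_i$ is even. Remove each term $j_iv_i$ by Lemma 3, using a 5-disc that misses the other $v_j$.

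Suppose $r=0$. By (F3), a 3-disc missing $p$ and $q$ contains an arc $v$ orthogonal to $y$. Since $y\not\equiv0,v$, the divisibility $k$ of $y$ modulo $v$ is odd. Write $y=kw+lv$. Replacing $w$ by $w+v$ if necessary, we may take $l$ even, so that $w\equiv y$. By the case $r=1$, $w$ is the class of an arc from $p$ to $q$ disjoint from $v$. Now apply Lemma 3. ∎

## 4. Homologous arcs

**Theorem 5.** Two arcs with the same endpoints and the same class lie in the same $\Theta$-orbit.

We induct on $g$, starting from (F4). Let $g\ge2$. By (F2), the class of an arc now determines its endpoints.

We use Putman's trick in the following evident form. Suppose a group $G$ acts transitively on a set with base point $D$. A function $F$ on that set is constant if $F(\phi sD)=F(\phi D)$ for every $\phi\in G$ and every generator $s$ of $G$.

### 4.1. Arcs disjoint from a common arc

> **(∗)** If arcs $w,w'$ have the same class and are both disjoint from an arc $v$, then $w'\in\Theta_v\,w$.

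Forget $v$. By induction, after applying an element of $\Theta_v$, the two arcs are isotopic in $(S,X')$. Extend this isotopy to $S$, and then move the image of $v$ back to $v$ in the connected surface $S-(X'\cup w')$. This shows that $w'=\phi w$ for some $\phi\in U$.

Write $\phi$ in the form (4), using a chain with $b_{2g-1}=w$. All factors to the right of the power of $\psi_{2g-2}$ fix the arc $w$. By (3), $w'$ has class $w\pm2m_{2g-2}v$. So $m_{2g-2}=0$ and $w'=\theta w$, which proves (∗).

For the rest of the proof, fix the class $x$ of an arc from $p$ to $q$. Call an arc *null* if it is orthogonal to $x$. For disjoint arcs $u,v$, let $d(v)$ and $d(u,v)$ be the divisibilities of $x$ in $H/\mathbb Zv$ and $H/(\mathbb Zu+\mathbb Zv)$.

### 4.2. Genus two

Let $Z$ be the graph whose vertices are the null arcs, with disjoint arcs adjacent.

**Step 1: $Z$ is connected.** Let $\delta$ be a curve with three marked points on each side. By (F3), each side contains a null arc. So all null arcs disjoint from $\delta$ lie in one component $C(\delta)$ of $Z$. Every arc is disjoint from some such $\delta$, so it suffices to show that $C$ is constant.

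Consider any hexagon of arcs $a_1,\dots,a_6$ through the marked points, with indices modulo 6. Sign the arcs so that $\langle a_i,a_{i+1}\rangle=1$. Then $a_1+a_3+a_5=a_2+a_4+a_6=0$. Hence the numbers $\lambda_i=\langle x,a_i\rangle$ satisfy
$$\lambda_1+\lambda_3+\lambda_5=\lambda_2+\lambda_4+\lambda_6=0 .$$
Let $\delta_i=\delta_{i+3}$ be the curve separating $a_i\cup a_{i+1}$ from $a_{i+3}\cup a_{i+4}$.

We show that $C(\delta_1)=C(\delta_2)$ for every hexagon, by induction on $s=|\lambda_2|+|\lambda_5|$. Both curves miss $a_2$ and $a_5$, so this is clear if $\lambda_2\lambda_5=0$.

Otherwise, change the hexagon by powers of $h_{a_2}$ and $h_{a_5}$. These fix $\delta_1$, $\delta_2$ and $s$. The first shifts $(\lambda_1,\lambda_3)$ by $(-\lambda_2,\lambda_2)$, and the second shifts $(\lambda_4,\lambda_6)$ by $(-\lambda_5,\lambda_5)$. Move $\lambda_1$ into the interval of length $|\lambda_2|$ centred at $-\lambda_5/2$, avoiding the endpoint farther from 0. Then $|\lambda_1|<s/2$ and $|\lambda_3|\le s/2$. In the same way, arrange that $|\lambda_6|<s/2$ and $|\lambda_4|\le s/2$. Now
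$$|\lambda_1|+|\lambda_4|<s,\qquad |\lambda_3|+|\lambda_6|<s .$$
Induction, applied to the two rotated hexagons, gives $C(\delta_1)=C(\delta_0)=C(\delta_3)=C(\delta_2)$.

Each of the generators $h_{a_1},\dots,h_{a_5}$ of $M$ fixes $\delta_1$ or $\delta_2$. So $C$ is constant by Putman's trick.

**Step 2: shortening paths.** Suppose two arcs of class $x$ lie in different $\Theta$-orbits. Join the orbits by a shortest path in $Z/\Theta$. The function $d$ vanishes at both ends and equals 1 at the second vertex. Let $v$ represent the first vertex at which $d$ attains its maximum $k>0$. Represent the preceding and following vertices by arcs $u$ and $u'$ disjoint from $v$.

The symplectic lattice $v^\perp/\mathbb Zv$ has rank two. In it, $u$ and $u'$ are primitive and orthogonal to the nonzero vector $x$. So with suitable signs,
$$x=ku+lv,\qquad u'=u+jv .$$
Then $|l|=d(u)<k$ and $|l-jk|=d(u')\le k$, which forces $|j|\le1$.

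If $j=0$, then $\Theta u=\Theta u'$ by (∗).

If $j=\pm1$, there is an arc $u''$ of class $u+jv$ disjoint from both $u$ and $v$. Indeed, by (F1) any arc disjoint from both has class $u+v$ or $u-v$. A twist about a 3-disc containing $v$ and missing $u$ exchanges these two possibilities. By (∗) we have $\Theta u''=\Theta u'$, so $\Theta u$ and $\Theta u'$ are adjacent.

In both cases the path can be shortened, a contradiction. This proves Theorem 5 for $g=2$.

### 4.3. Genus at least three

Call a null arc *admissible* if it misses $p$. By (F2) it then also misses $q$. We attach to each admissible arc $v$ a $\Theta$-orbit $F(v)$ of arcs of class $x$, and show that $F$ is constant.

**Step 1: definition of $F$.** A *partner* of $v$ is an arc $w$ from $p$ to $q$, disjoint from $v$, such that $x\in\mathbb Zw+\mathbb Zv$. Partners exist, as in the last paragraph of the proof of Lemma 4. By Lemma 3, any 5-disc $D\supset v\cup w$ contains an arc $\rho$ of class $x$. Put $F(v)=\Theta\rho$. We check that the choices do not matter.

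*The choice of $\rho$.* Some arc lies outside $D$, so (∗) applies. For the same reason, two choices of $D$ give the same orbit whenever some arc misses both.

*The choice of $D$.* Collapse $v$ and $w$ to marked points. Choose a chain $c_{-1},c_0,\dots,c_{2g-3}$ that visits $w$, then $v$, then the remaining points, with $D$ a neighbourhood of $c_{-1}\cup c_0$. The mapping classes fixing the points $v$ and $w$ act transitively on the possible discs. They are generated by $h_{c_0}^2,h_{c_1},\dots,h_{c_{2g-3}}$: with $w$ at infinity, these are the usual generators for braids whose first strand returns to its place. Only $h_{c_1}$ moves $D$, and both $D$ and $h_{c_1}D$ miss $c_3$. So Putman's trick applies.

*The choice of $w$.* Another partner $w'$ has class $\pm w+2jv$. Indeed, both partners are primitive and proportional to $x$ modulo $v$, and they agree modulo 2. By Lemma 3 we may change $w'$ inside its 5-disc so that it has class $w$. By (∗), an element of $\Theta_v$ then carries $w'$ to $w$, and this does not change the resulting orbit.

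So $F$ is well defined. An arc of class $x$ disjoint from $v$ is itself a partner of $v$. Hence
$$F(v)=\Theta\rho\quad\text{whenever $\rho$ has class $x$ and is disjoint from $v$.}\tag{5}$$

**Step 2: disjoint admissible arcs $v_1,v_2$ satisfy $F(v_1)=F(v_2)$.**

First consider the special case $d(v_1,v_2)=d(v_1)$. The class of a partner of $v_1$ is then orthogonal to $v_1,v_2$ and primitive modulo their span. By Lemma 4, $v_1$ has a partner disjoint from $v_2$. Choose the 5-disc to miss $v_2$ as well. Then (5) gives $F(v_2)=F(v_1)$.

In general put $c=d(v_1,v_2)$. This is odd, since $x,v_1,v_2$ are independent modulo 2. Write
$$x=cy+l_1v_1+l_2v_2,$$
where $y$ is orthogonal to $v_1,v_2$ and primitive modulo their span. By changing $y$, we can change each $l_i$ by any multiple of $c$.

*Suppose $g\ge4$.* Make both $l_i$ even. By Lemma 4, $y$ is represented by an arc from $p$ to $q$ disjoint from $v_1,v_2$. Choose an arc $u$ disjoint from all three. It is admissible. Since $y,v_1,v_2,u$ form part of a basis, we have $d(v_i,u)=d(v_i)$ for $i=1,2$. The special case gives $F(v_1)=F(u)=F(v_2)$.

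*Suppose $g=3$.* We induct on $c$. If $c$ divides $l_1$ or $l_2$, we are in the special case, up to exchanging $v_1$ and $v_2$. Otherwise make both $l_i$ odd with $|l_i|<c$. Then $y\equiv x+v_1+v_2$, which by (F2) is the remaining pair of marked points. By Lemma 4, $y$ is represented by an admissible arc disjoint from $v_1,v_2$. Since
$$d(v_1,y)=|l_2|<c,\qquad d(v_2,y)=|l_1|<c,$$
induction gives $F(v_1)=F(y)=F(v_2)$.

**Step 3: $F$ is constant.** Consider only 3-discs that miss $p$. Each contains an admissible arc by (F3), and each admissible arc lies in one. By Step 2, $F$ takes a single value on all admissible arcs disjoint from a given such disc. Every such disc $D$ is disjoint from another, so $F$ takes a single value $F(D)$ on the admissible arcs in $D$.

The stabilizer of $p$ acts transitively on these discs. It is generated by the half-twists about a chain $a_1,\dots,a_{2g}$ through $X-\{p\}$. Let $D$ be the disc around $a_1\cup a_2$. Only $h_{a_3}$ moves $D$, and both $D$ and $h_{a_3}D$ miss the disc around $a_5\cup a_6$. By Putman's trick, $F$ is constant.

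Every arc of class $x$ is disjoint from some admissible arc. By (5), all arcs of class $x$ therefore lie in one $\Theta$-orbit. This proves Theorem 5. ∎

## 5. The symplectic representation

**Proposition 6.** The map $PM/\Theta\to\mathrm{Sp}(H)[2]/\pm1$ is an isomorphism.

*Proof.* We induct on $g$, starting from (F4). Fix an arc $v$, and consider how the factors in (4) act.

- The twist $\tau$ acts as $-1$ on $v$ and as $+1$ on $H'$. All other factors act as $+1$ on both.
- The arcs $b_1,\dots,b_{2g-2}$ form a basis of $H'$. By (3), the product of the $\psi_i^{m_i}$ acts on $v^\perp$ as $y\mapsto y+2\mu(y)v$, and $(m_i)\mapsto\mu$ is a bijection onto $\mathrm{Hom}(H',\mathbb Z)$.
- The factor $h_v^m$ acts as $T_v^m$. The powers of $T_v$ are exactly the symplectic maps fixing $v^\perp$ pointwise.

*Injectivity.* Let $\phi\in PM$ act as $\pm1$. By Theorem 5 we may assume, modulo $\Theta$, that $\phi\in M_v$. By induction we may then assume that $\phi\in U$. The three observations give in turn $\epsilon=0$, all $m_i=0$, and $m=0$. So $\phi\in\Theta$.

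*Surjectivity.* Let $A\in\mathrm{Sp}(H)[2]$. We modify $A$ by signs and by elements of $PM$. By Lemma 4, $Av$ is the class of an arc with the same endpoints as $v$. The group $PM$ is transitive on such arcs, so we may assume $Av=\pm v$. By induction we may assume that $A$ acts trivially on $H'$, and using $\tau$ that $Av=v$. Using the $\psi_i$, we may assume that $A$ fixes $v^\perp$ pointwise. Then $A$ is an even power of $T_v$, which comes from $PM$. ∎

Now take $g=n$, and map $B_{2n+2}$ to $M$ by $\sigma_i\mapsto h_{a_i}$ for a chain $a_1,\dots,a_{2n+1}$. Let $e_1,\dots,e_n,e'_1,\dots,e'_n$ be the standard symplectic basis of $\mathbb Z^{2n}$. Identify $H$ with $\mathbb Z^{2n}$ by
$$a_1=e_1,\qquad a_{2i}=e'_i,\qquad a_{2i+1}=e_{i+1}-e_i\ \ (0<i<n),\qquad a_{2n+1}=-e_n .$$
Then $\bar f(\sigma_i)=T_{a_i}$, so $\bar f$ is the symplectic representation.

By (F2), $B_{2n+2}$ acts on $H/2H$ through a faithful action of $\mathfrak S_{2n+2}$. This gives Arnold's observation that
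$$\bar f^{-1}\big(\mathrm{Sp}_{2n}(\mathbb Z)[2]\big)=P_{2n+2}.\tag{6}$$

**Corollary 7** (the theorems of [A] and [BMP]). We have $\bar f(P_{2n+1})=\mathrm{Sp}_{2n}(\mathbb Z)[2]$. The kernel of $\bar f$ on $B_{2n+1}$ is the normal closure $N_0$ of $\Delta_3^4$ and $\Delta_5^4$ in $B_{2n+1}$.

*Proof.* Put the last marked point at infinity. The map $P_{2n+1}\to PM$ is onto, with kernel generated by $\Delta_{2n+1}^2$, and $\bar f(\Delta_{2n+1}^2)=-1$ by (F3). So Proposition 6 gives the image. Together with (6), it also shows that the kernel is normally generated by the $\Delta_m^4$ with $m$ odd and $m\le 2n+1$.

Let $m\ge7$ be odd. In the disc containing the first $m$ points, push the arc $a_{m-1}$ along the standard loops $t_1,\dots,t_{m-2}$ around the other points. Modulo $N_0$ and powers of $\sigma_{m-1}$, which commute with these pushes, the hypotheses of Lemma 2 hold. The odd word $t_1\cdots t_{m-2}$ is represented by $\Delta_m^2\Delta_{m-2}^{-2}$. Hence
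$$\Delta_m^4\Delta_{m-2}^{-4}\in\sigma_{m-1}^jN_0$$
for some $j$. Applying $\bar f$ gives $j=0$. By induction on $m$, $\Delta_m^4\in N_0$. ∎

## 6. End of the proof of Theorem 1

**The image.** By (MB), $\ker\pi$ is generated by $\zeta=\omega_1^4=f(\Delta_3^4)$, which lies in $f(P_{2n+1})$. So Corollary 7 and (6) give (b).

It follows that $f$ is onto exactly when the injection $\mathfrak S_{2n+2}\to\mathrm{Sp}_{2n}(\mathbb F_2)$ is onto. For $n=2$ both groups have order 720. For $n\ge3$, subsets of sizes two and four give different $\mathfrak S_{2n+2}$-orbits of nonzero vectors, whereas the symplectic group is transitive on nonzero vectors. This completes (a).

**The relation $f(\alpha)=1$.** By §2, $\omega_j^2$ commutes with all $z_i$ and $z'_i$. It inverts $y_{ij}$ by (1), and it commutes with $y_{ik}$ when $j\ne i,k$.

In $f(\beta)$ the $z_i$ cancel, leaving the commuting product $y_{12}y_{23}^{-1}y_{34}\cdots$. By (F3), $\bar f(\gamma)$ acts on $e_j$ and $e'_j$ by $(-1)^{n-j}$. So $f(\gamma)$ equals $\prod_j\omega_j^{2(n-j)}$ times a central element. It therefore inverts every $y_{i,i+1}$, and hence inverts $f(\beta)$. Thus $f(\alpha)=1$.

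**The relation $f(\Delta_5^4)=\zeta^4$.** Put $J_1=\sigma_1^2$ and $J_k=\sigma_kJ_{k-1}\sigma_k$, so that $\Delta_5^2=\Delta_3^2J_3J_4$. The braid relation gives $z_j'^{-1}z_j^2z_j'^{-1}=\omega_j^2z_j^{-2}$. We obtain in turn
$$f(J_2)=\omega_1^2z_1^{-2},\qquad f(J_3)=\omega_1^2z_2^2,\qquad f(J_4)=\omega_1^2\omega_2^2z_2^{-2}.$$
So $f(\Delta_5^4)=\omega_1^{12}\omega_2^4$. By (2), $\omega_2$ is conjugate to $f(\sigma_3\sigma_4\sigma_3)$, and hence to $\omega_1$. Since $\zeta$ is central, $\omega_2^4=\zeta$. Thus $f(\Delta_5^4)=\zeta^4$.

**The kernel of $\bar f$.** It contains $\Delta_3^4$, $\Delta_5^4$ and $\alpha$, and it lies in $P_{2n+2}$ by (6).

We reduce to $P_{2n+1}$ as in [DK]. Since $\sigma_{2n+1}$ commutes with $B_{2n}$, we have $\alpha\in P_{2n}\,\sigma_{2n+1}^{\pm2}$. The group $P_{2n+2}$ is generated by $P_{2n+1}$ and the $B_{2n+1}$-conjugates of $\sigma_{2n+1}^2$. So every pure braid is congruent to an element of $P_{2n+1}$ modulo the normal closure of $\alpha$. Corollary 7 now gives the first half of (c).

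**The kernel of $f$.** Let $N$ be the normal closure of $[\sigma_3,\Delta_3^4]$, $\Delta_5^4\Delta_3^{-16}$ and $\alpha$. The two relations above and the centrality of $\zeta$ give $N\subset\ker f$.

The braid $\Delta_3^4$ commutes with every $\sigma_i$ other than $\sigma_3$, so it is central modulo $N$. By the first half of (c), it generates $(\ker\bar f)/N$. Its image $\zeta$ has infinite order, so $f$ is injective on $(\ker\bar f)/N$. Hence $\ker f=N$. ∎
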